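\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Layer Dynamics through Collisions]
{Layer Dynamics through Collisions for the one dimensional
Cahn-Hilliard / Allen-Cahn Equation with Arbitrary Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the layer dynamics of the one-dimensional Cahn-Hilliard /
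Allen-Cahn equation with Neumann conditions, for all weights
$\delta(\eps)>0$, $\mu(\eps)\ge0$ and for initial data of bounded energy.
Antonopoulou, Karali and Tzirakis obtained a slow channel when
$\delta\lesssim\eps^3\mu$ and the data are close to a layered state. We remove
both restrictions and follow the solution through the collisions of its
layers. The evolution consists of a bounded number of slow phases, governed by
an ode system with an exponentially small remainder, and of fast phases, which
have polynomial duration and displace the solution by $O(\sqrt\eps)$ in a weak
norm. On the time scales $e^{s/\eps}$ we obtain an explicit coarsening law,
valid as long as the shortest interval is unique and able to collapse. It
depends on the weights only through the limit of $\sqrt{\delta/\mu}$. The
Cahn-Hilliard equation is included. When its part of the operator dominates,
the mean of the solution is required to stay away from the pure phases.
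\end{abstract}

\maketitle

\section{Introduction}
\subsection{The equation}
This paper concerns the problem
\begin{equation}\label{P}
\begin{split}
&u_t=-\delta(\eps)\big(\eps^2u_{xx}-f(u)\big)_{xx}
+\mu(\eps)\big(\eps^2u_{xx}-f(u)\big),\quad x\in(0,1),\ t>0,\\
&u_x=u_{xxx}=0\ \text{ at }x=0,1,\qquad u(\cdot,0)=u_0,
\end{split}
\end{equation}
for small $\eps>0$. The nonlinearity is
\[
f(u)=F'(u)=u^3-u,\qquad F(u)=\tfrac14(u^2-1)^2 .
\]
The weights $\delta=\delta(\eps)>0$ and $\mu=\mu(\eps)\ge0$ are arbitrary, and
$\mu=0$ gives the Cahn-Hilliard equation. The combined model was proposed by
Karali and Katsoulakis \cite{KK} for surface diffusion accompanied by
adsorption and desorption. It is the gradient flow of
\begin{equation}\label{energy}
E(u)=\int_0^1\Big(\frac\eps2u_x^2+\frac1\eps F(u)\Big)dx
\end{equation}
in a metric induced by $(\mu-\delta\partial_x^2)^{-1}$. A transition layer
carries the energy $c_0=2\sqrt2/3$.

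For the Allen-Cahn equation, the exponentially slow motion of layers was
established by Carr and Pego \cite{CP} and by Fusco and Hale \cite{FH}. Chen
\cite{C04} described the whole evolution, annihilations included, using the
maximum principle. Energy methods for data far from the slow manifold were
developed by Otto and Reznikoff \cite{OR} and by Bethuel, Orlandi and Smets
\cite{BOS}; see also \cite{BS}.

Less is known for the Cahn-Hilliard equation, which has no maximum principle.
Slow motion for well-prepared data was proved in \cite{ABF,BH,G}, and Bates and
Xun \cite{BX1,BX2} derived the equations of motion near the $N$-layer manifold.
Scholtes and Westdickenberg \cite{SW} admit data of bounded energy on a torus,
provided that they lie at bounded $\dot H^{-1}$ distance, in the variable
$x/\eps$, from a state with macroscopically separated layers. Their description
stops long before a collision. Otto, Scholtes and Westdickenberg \cite{OSW}
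point out that this framework does not seem to suffice for passing through
coarsening events. They develop an $L^1$ theory for one layer, which was
extended to two layers in \cite{BSW}. Successive collapses were studied by
formal and numerical methods by Sun and Ward \cite{SunW}. We know of no rigorous
derivation of the resulting coarsening law.

The mixed problem \eqref{P} was analyzed by Antonopoulou, Karali and Tzirakis
\cite{AKT}. They prove transverse coercivity of the linearized operator when
$\eps^2\mu\ge C_0\delta$. Under a second condition, which forces
$\delta\le C\eps^3\mu$, they show that a slow channel attracts nearby data, and
they bound the speed of the layers inside it. Thus neither $\delta=\mu=1$ nor
the scaling $\delta=1$, $\mu=\eps^{-2}$ of \cite{KK} is covered.

Our aim is to treat all weights at once, to assume only an energy bound on the
data, and to continue the analysis past the collisions.

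\subsection{Main results}
Multiplying both weights by the same factor only changes the unit of time. We
therefore assume throughout that
\[
\delta+\mu=1 .
\]
For general weights, replace $t$ by $(\delta+\mu)t$. Let $E(u_0)\le E_0$. If
$\mu$ is small, we follow the solution as long as its mean stays at a fixed
distance from $\pm1$; for $\mu=0$ this is a condition on $u_0$ alone. All
constants are independent of the weights.

Section \ref{sec2} contains the local theory. Theorem \ref{thm:spec} shows that
the linearized operator has $N$ small eigenvalues and a gap of order one, with
no relation imposed between $\delta$ and $\mu>0$. Theorem \ref{thm:channel}
gives an attracting slow channel for all weights. Theorem \ref{thm:ode}
identifies the velocities of the layers. In the variable $x/\eps$ their
positions $h_j$ satisfy
\[
\dot h=A(h)\Phi(h)+O(\eps^{-2}\alpha^{3/2}),\qquad
\Phi_j=16(\alpha_{j+1}-\alpha_j).
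\]
Here $\alpha_j=e^{-\sqrt2(h_j-h_{j-1})}$, $\alpha=\max_j\alpha_j$, and the
mobility matrix $A(h)$ is given by a linear variational problem.

Section \ref{sec3} contains the two Main Theorems. By Theorem
\ref{thm:global}, \emph{every} solution as above lies in one of the slow
channels, except during a total time $O(\eps^{-7})$. Each channel is visited at
most once, in order of decreasing $N$. Moreover, for all times $s,t$,
\begin{equation}\label{intromod}
\|u(t)-u(s)\|_*\le C\sqrt\eps+C\eps\log(1+|t-s|),
\end{equation}
where
\[
\|g\|_*:=\sup\Big\{\int_0^1g\phi\,dx:\ |\phi|\le1,\ |\phi_x|\le1\Big\}.
\]
Neither term in \eqref{intromod} can be improved. Theorem \ref{thm:law}
computes the limit of $u(\cdot,e^{s/\eps})$ as $\eps\to0$, through successive
collisions. The shortest interval, of length $l$, collapses at $s=\sqrt2\,l$,
and the neighboring layers are displaced according to an explicit rule
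depending on $\lambda=\lim\sqrt{\delta/\mu}\in[0,\infty]$. The case $\lambda=0$
is the Allen-Cahn rule and contains the weights of \cite{AKT}. The case
$\lambda=\infty$ is the Cahn-Hilliard rule. To our knowledge both Main Theorems
are new already for $\mu=0$.

The proofs rest on the dissipation $D=-dE/dt$. We show that $D$ controls the
distance of $E$ from the multiples of $c_0$, with a loss that is offset by the
mobility of the layers. The length argument of \L ojasiewicz then controls the
collisions, and no information on the profile during a collision is needed. The
energy-dissipation viewpoint comes from \cite{OR,SW}, and the treatment of the
chemical potential as a perturbation of the stationary equation from
\cite{BOS}. The coordinates and the computation of the forces follow
\cite{CP}, and Lemma \ref{lem:mean} adapts an argument of Chen \cite{C96}.

Two limitations should be noted. A second problem is studied in \cite{AKT}, in
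which one boundary condition is replaced by a mass constraint. We do not treat
it, except for $\mu=0$, where it coincides with \eqref{P}. Also, we do not
recover the algebraic relaxation rates which \cite{SW,OSW,BSW} obtain under
their additional hypotheses.

The estimates for the approximate states are proved in the Appendix.

\section{Layer dynamics for arbitrary weights}\label{sec2}

\subsection{Free energy and dissipation}
We work in the variable $y=x/\eps\in(0,L)$, $L=1/\eps$, and write a prime for
$\partial_y$. The symbols $\ip\cdot\cdot$, $\|\cdot\|$, $\|\cdot\|_{H^1}$ refer
to $(0,L)$, and $\bar g$ is the mean of $g$. Set
\[
\kappa=\delta L^2,\qquad m=1+\sqrt\kappa\le 2L,\qquad
K=\mu-\kappa\partial_y^2,\qquad w=-u''+f(u),
\]
\[
b(z,\zeta)=\mu\ip z\zeta+\kappa\ip{z'}{\zeta'},\qquad D=b(w,w).
\]
Then \eqref{P} reads $u_t=-Kw$, with $u'=w'=0$ at $y=0,L$, and
$E(u)=\int_0^L(\frac12u'^2+F(u))\,dy$. Hence
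\begin{equation}\label{weak}
\ip{u_t}z=-b(w,z)\quad(z\in H^1),\qquad \dot E=-D .
\end{equation}
For $u_0\in H^1$ there is a unique solution in $C([0,\infty);H^1)$, smooth for
$t>0$. This follows from the standard semilinear theory \cite{H}, applied to
the even periodic extension, and from the energy bound; see also \cite{KN}.

Fix $E_0>0$ and $\theta\in(0,\frac12]$, and put $N_0=E_0/c_0+1$. A smooth $u$
satisfying the boundary conditions is called \emph{admissible} if
\[
E(u)\le E_0,\qquad\text{and}\qquad \mu\ge\theta\ \text{ or }\ |\bar u|\le1-\theta .
\]
We always assume $E(u_0)\le E_0$. Let $t_*=\infty$ if $\mu\ge\theta$, and
otherwise let $t_*=\inf\{t\ge0:|\bar u(t)|\ge1-\theta\}$. The solution is
admissible on $(0,t_*)$. If $\mu=0$ and $|\bar u_0|<1-\theta$, then
$t_*=\infty$.

The positive constants $c,C$ depend only on $E_0$ and $\theta$. Small
parameters $\varrho$, $1/\ell_0$, $d_0$, $\gamma$ will be fixed in this order,
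and $\eps$ is then small in terms of $E_0$ and $\theta$. A constant that is
absorbed with the help of one of these parameters does not depend on it. We
note that
\begin{equation}\label{smallmu}
\mu<\theta\quad\Longrightarrow\quad \kappa\ge L^2/2,\quad L\le2m .
\end{equation}
Also $\|u\|_\infty\le C$, because $\int\sqrt{2F(u)}\,|u'|\le E_0$ and
$\min F(u)\le E_0/L$. The discrepancy
\[
\xi(u)=F(u)-\tfrac12u'^2
\]
satisfies $\xi(u)'=wu'$ and $\|\xi(u)\|_{L^1}\le E(u)$.

\begin{lemma}\label{lem:mean}
Let $u$ be admissible. If $\mu\ge\theta$, then $\|w\|\le C\sqrt D$. If
$\mu<\theta$, then
\[
\osc w\le C\sqrt{D/L},\qquad
\|w\|\le C\sqrt D+CL^{-1/2}\|\xi(u)\|_{L^1}.
\]
\end{lemma}
\begin{proof}
The first claim is clear. Let $\mu<\theta$. By \eqref{smallmu},
$\osc w\le\sqrt L\|w'\|\le\sqrt{2D/L}$. The function
$\phi(y)=L^{-1}\int_0^y(u-\bar u)$ vanishes at $0$ and $L$, and
$|\phi|+L|\phi'|\le C$. Two integrations by parts give
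\[
\int\xi(u)\phi'=-\int wu'\phi=\int uw'\phi+\int uw\phi'
=\bar w\int u\phi'+O\big(\sqrt{D/L}\big).
\]
Moreover
$\int u\phi'=\overline{u^2}-\bar u^2\ge1-2\sqrt{E_0/L}-(1-\theta)^2\ge\theta/2$.
Thus $|\bar w|\le C\sqrt{D/L}+C\|\xi(u)\|_{L^1}/L$, and the result follows.
\end{proof}

\subsection{The approximate manifold}
Let $q(y)=\tanh(y/\sqrt2)$, so that $q''=f(q)$ and $\int_{\mathbb R}q'^2=c_0$.
Take $1\le N\le N_0$, positions $0<h_1<\dots<h_N<L$, and alternating signs
$\sigma_j=\pm(-1)^j$. Extend $h$ to $j\in\mathbb Z$ by
$h_{1-j}=-h_j$ and $h_{j+2N}=h_j+2L$. Write $k\sim j$ if $k\equiv j$ or
$k\equiv1-j$ modulo $2N$. Let $s^h=\sigma_j$ on $(h_j,h_{j+1})$, and define
\begin{equation}\label{uh}
u^h=s^h+\sum_{k\in\mathbb Z}\sigma_k(q-\sgn)(\cdot-h_k),\qquad
\tau_j=\partial_{h_j}u^h=-\sigma_j\sum_{k\sim j}q'(\cdot-h_k).
\end{equation}
These functions are smooth, even and $2L$-periodic, so they satisfy the Neumann
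conditions. The function $\tau_j$ has one sign, and
$\int_0^L\tau_j=-2\sigma_j$. For $1\le j\le N+1$ put
\[
\ell_j=h_j-h_{j-1},\quad \ell=\min_j\ell_j\le L,\quad
\alpha_j=e^{-\sqrt2\ell_j},\quad \alpha=e^{-\sqrt2\ell},\quad
\eta=\sqrt\ell\,\alpha .
\]
The approximate manifold is $\mathcal M_N=\{u^h:\ell>\ell_0\}$. We also allow
$\mathcal M_0=\{\pm1\}$, with $\ell=\infty$ and $\alpha=\eta=\ell\alpha=0$.
Finally, let
\[
R=-(u^h)''+f(u^h),\qquad \cL=-\partial_y^2+f'(u^h),\qquad
Q(g)=\int g'^2+f'(u^h)g^2,
\]
\[
\Phi_j=16(\alpha_{j+1}-\alpha_j),\qquad \tau^\beta=\sum_{j=1}^N\beta_j\tau_j,
\qquad H_0=\{r\in H^1:\ip r{\tau_j}=0\ \text{for all }j\}.
\]

\begin{lemma}\label{lem:uh}
On $\mathcal M_N$ the Gram matrix of the $\tau_j$ is $c_0I+O(\alpha^{1/2})$. The
quantities $\|u^h\|_\infty$, $\|u^h-s^h\|_{L^1}$, $\|(u^h)'\|$, $\|f(u^h)\|$,
$\|\tau_j\|_{H^1}$ and $\|\partial_h\tau_j\|_{L^1\cap L^2}$ are bounded by $C$.
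Furthermore,
\begin{gather}
\|R\|+\|\cL\tau_j\|\le C\eta,\qquad \|\xi(u^h)\|_{L^1}\le C\ell\alpha,\label{res}\\
\ip R{\tau_j}=-\Phi_j+O(\alpha^{3/2}),\label{force}\\
E(u^h)=Nc_0-4\sqrt2\sum_{j=1}^N(\alpha_j+\alpha_{j+1})+O(\alpha^{3/2}),\label{Eh}\\
Q(r+\tau^\beta)\ge\tfrac14\|r\|_{H^1}^2-C\eta|\beta|^2\qquad(r\in H_0).\label{coerc}
\end{gather}
\end{lemma}
The proof is given in \S\ref{app1} and \S\ref{app2}.

\subsection{The coordinate system}
Let $\cU_N$ be the set of $u\in H^1$ of the form
\begin{equation}\label{coord}
u=u^h+v,\qquad u^h\in\mathcal M_N,\quad v\in H_0,\quad\|v\|_\infty<\varrho .
\end{equation}
The map $h\mapsto(\ip{u-u^h}{\tau_j})_j$ has Jacobian
$-c_0I+O(\alpha^{1/2}+\|u-u^h\|_\infty)$. By the contraction principle,
$\|u-u^g\|_\infty\le c\varrho$ and $\ell(g)\ge\ell_0+1$ imply $u\in\cU_N$, with
$|h-g|\le C\|u-u^g\|_\infty$. Two approximate states that are uniformly close
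have the same $N$, the same signs and nearby positions, by \eqref{cell} below.
Hence \eqref{coord} is unique, $\cU_N$ is open, and $h$ depends smoothly on $u$.

For a solution in $\cU_N$, write $u_t=r+\tau^\beta$ with $r\in H_0$. Since
$b(\tau_j,\tau_j)\le Cm^2$, \eqref{weak} gives
$|\ip{u_t}{\tau_j}|\le Cm\sqrt D$. Differentiating $\ip v{\tau_j}=0$ in time, we
obtain
\begin{equation}\label{hdot}
|\beta|+|\dot h|\le Cm\sqrt D .
\end{equation}

\subsection{The mobility matrix and the spectrum of the linearized operator}
For $N\ge1$ we have
\begin{equation}\label{poinc}
\|\zeta\|^2\le Cb(\zeta,\zeta)\qquad(\zeta\in H_0).
\end{equation}
This is clear if $\mu\ge\theta$. Otherwise $\zeta$ has a zero, since $\tau_1$
has one sign, and $\|\zeta\|^2\le L^2\|\zeta'\|^2\le2b(\zeta,\zeta)$. Thus for
each $p\in\mathbb R^N$ the problem
\begin{equation}\label{mob}
p\cdot A(h)p=\min\{b(z,z):\ z\in H^1,\ \ip z{\tau_j}=p_j,\ 1\le j\le N\}
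\end{equation}
has a unique minimizer $z^p=\sum_jp_jz_j$. This defines the symmetric
\emph{mobility matrix} $A_{jk}=b(z_j,z_k)$. The Euler-Lagrange equation is
\begin{equation}\label{EL}
b(z_j,\zeta)=\sum_kA_{jk}\ip{\tau_k}\zeta\qquad(\zeta\in H^1).
\end{equation}

\begin{lemma}\label{lem:mob}
The functions $z_j$ and the matrix $A$ depend smoothly on $h$, and
\[
|A|\le Cm^2,\qquad\|z_j\|\le Cm,\qquad\|\partial_hz_j\|\le Cm^2,\qquad
|\partial_hA|\le Cm^3 .
\]
\end{lemma}
\begin{proof}
Equation \eqref{EL} and the constraints form an invertible linear system that
depends smoothly on $h$. A competitor $\tau^\beta$ in \eqref{mob} gives the
first bound. Writing $z_j=\zeta+\tau^\beta$ with $\zeta\in H_0$ and
$|\beta|\le C$, we get the second from \eqref{poinc}.

Now write $\partial_hz_j=\zeta+\tau^\beta$ with $\zeta\in H_0$. Differentiating
the constraints gives $|\beta|\le C\|z_j\|\le Cm$. Differentiating \eqref{EL}
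gives
\[
b(\partial_hz_j,\zeta)=\sum_kA_{jk}\ip{\partial_h\tau_k}\zeta\le Cm^2\|\zeta\|.
\]
Since $b(\tau^\beta,\tau^\beta)\le Cm^4$, \eqref{poinc} yields
$b(\zeta,\zeta)\le Cm^4$. Hence
$\|\partial_hz_j\|^2+b(\partial_hz_j,\partial_hz_j)\le Cm^4$, which proves the
last two bounds.
\end{proof}

The linearization of \eqref{P} at $u^h$ is $-K\cL$. For $\mu>0$ the operator
$K\cL$ is self-adjoint, with quadratic form $Q$, in the norm
\[
\|g\|_-^2=\ip{K^{-1}g}g=\sup_{z\ne0}\ \ip gz^2/b(z,z).
\]
Let $\Lambda_1\le\Lambda_2\le\cdots$ be its eigenvalues.

\begin{theorem}\label{thm:spec}
Let $\mu>0$, $N\ge1$ and $u^h\in\mathcal M_N$ with $m^2\eta\le c$. Then
\[
|\Lambda_k|\le Cm^2\eta\quad(k\le N),\qquad c\le\Lambda_{N+1}\le C .
\]
\end{theorem}
\begin{proof}
We use the min-max principle. If $g=r+\tau^\beta$ with $r\in H_0$, then
$|\beta|\le C\max_j|\ip g{\tau_j}|\le Cm\|g\|_-$. So \eqref{coerc} gives
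$\Lambda_1\ge-Cm^2\eta$. By \eqref{res}, $Q(\tau^\beta)\le C\eta|\beta|^2$, and
hence $\Lambda_N\le Cm^2\eta$.

Suppose that $\ip g{z_j}=0$ for all $j$. Then
$|\beta_j|=|\ip r{z_j}|\le Cm\|r\|$, and $Q(g)\ge\frac18\|r\|^2$ by
\eqref{coerc}. Any $z\in H^1$ splits $b$-orthogonally as $z^p+\zeta$ with
$\zeta\in H_0$. By \eqref{poinc},
$\ip gz=\ip r\zeta\le C\|r\|b(z,z)^{1/2}$. Thus $\|g\|_-\le C\|r\|$, and
$\Lambda_{N+1}\ge c$. Finally, on the span of $\cos(k\pi y/L)$, $0\le k\le N$,
we have $K\le C$ and $Q(g)\le C\|g\|^2$. This gives $\Lambda_{N+1}\le C$.
\end{proof}

\begin{remark}
The spectral estimate of \cite{AKT} concerns the $L^2$-symmetric part of
$K\cL$, and the condition $\eps^2\mu\ge C_0\delta$ is used there to absorb its
indefinite terms. In the metric of the gradient flow these terms do not occur.
For $\mu=0$ the spectrum is described in \cite{BX1}.
\end{remark}

\subsection{Flow near layered equilibria}
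We first show that small dissipation forces a layered profile. Put
\[
P_j=\ip w{\tau_j},\qquad Y=Nc_0-E(u),\qquad c_*=\frac{\theta}{8(N_0+1)}.
\]

\begin{proposition}\label{prop:static}
Every admissible $u$ with $D\le d_0$ lies in some $\cU_N$, $0\le N\le N_0$, with
$N\ge1$ if $\mu<\theta$. It satisfies
\begin{gather}
\|v\|_{H^1}\le C(\sqrt D+\eta),\qquad \|w\|\le C(\sqrt D+\sqrt m\,\alpha),\label{Sv}\\
|P+\Phi|\le C(D+\alpha^{3/2}),\label{SP}\\
c\alpha-CD\le Y\le C(\alpha+D),\label{SY}\\
\alpha\le C\big(D+\sqrt{D/m}\big)\qquad\text{if }\ell\le c_*L.\label{Sa}
\end{gather}
Consequently, every admissible $u$ satisfies
\begin{equation}\label{Loj}
\dist\big(E(u),c_0\mathbb Z\big)\le C\big(D+\sqrt{D/m}+e^{-c_*L}\big).
\end{equation}
\end{proposition}
\begin{proof}
By Lemma \ref{lem:mean}, $\|w\|\le C(\sqrt{d_0}+L^{-1/2})$. So $u\in\cU_N$ for
some $N\le N_0$, by Lemma \ref{lem:compact} of the Appendix. We have
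\begin{equation}\label{wexp}
w=R+\cL v+3u^hv^2+v^3 .
\end{equation}
Testing with $v$, and using \eqref{res}, \eqref{coerc} and
$\|v\|_\infty<\varrho$, we get $\|v\|_{H^1}\le C(\|w\|+\eta)\le C$. For
$\mu\ge\theta$ this proves \eqref{Sv}. For $\mu<\theta$, Lemma \ref{lem:uh}
gives $\|\xi(u)\|_{L^1}\le C(\ell\alpha+\|v\|_{H^1})$. Lemma \ref{lem:mean} then
yields
\[
\|w\|\le C\sqrt D+CL^{-1/2}(\ell\alpha+\|w\|+\eta),
\]
so that $\|w\|\le C(\sqrt D+\eta)$. Since $\ell\le L\le2m$ when $N\ge1$,
\eqref{Sv} follows.

Testing \eqref{wexp} with $\tau_j$, and using \eqref{res}, \eqref{force},
\eqref{Sv} and $\eta^2\le C\alpha^{3/2}$, we obtain \eqref{SP}. Similarly
$E(u)=E(u^h)+\ip Rv+O(\|v\|_{H^1}^2)=E(u^h)+O(D+\eta^2)$, and \eqref{Eh} gives
\eqref{SY}.

If $\mu<\theta$, then $\|u-s^h\|_{L^1}\le C\sqrt L$ shows that each phase of
$s^h$ has measure at least $\theta L/4$. Hence $N\ge1$, and there are $i<k$,
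with $k-i$ odd, such that $\ell_i,\ell_k\ge2c_*L$. If $\mu\ge\theta$ and
$N\ge1$, there is at least one $i$ with $\ell_i\ge L/N\ge2c_*L$.

Now let $\ell\le c_*L$, so that these long intervals have
$\alpha_i,\alpha_k\le\alpha^2$. Telescoping gives
$\alpha\le\alpha^2+\sum_j|\Phi_j|$, and by \eqref{SP},
\begin{equation}\label{aP}
\alpha\le C(|P|+D).
\end{equation}
If $\mu\ge\theta$, then $|P|^2\le C\|w\|^2\le CD$. Since $\sqrt\kappa\le L$, we
also have
\[
\sqrt\kappa\,|P|^2\le C\sqrt\kappa\,\|w\|_\infty^2
\le C\sqrt\kappa\big(L^{-1}\|w\|^2+2\|w\|\|w'\|\big)\le CD .
\]
So $|P|\le C\sqrt{D/m}$, and \eqref{Sa} follows. If $\mu<\theta$, then
$P_j=-2\sigma_j\bar w+O(\sqrt{D/L})$. We sum \eqref{SP} over $i\le j<k$. The
number of terms is odd, and the $\Phi_j$ add up to
$16(\alpha_k-\alpha_i)=O(\alpha^2)$. Therefore
\[
|\bar w|+|P|\le C\big(\sqrt{D/L}+D+\alpha^{3/2}\big),
\]
and \eqref{Sa} follows from \eqref{aP} and $m\le2L$.

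Finally, \eqref{Loj} is trivial for $D>d_0$. Otherwise it follows from
\eqref{SY} and \eqref{Sa}, because $\alpha\le e^{-c_*L}$ when $\ell>c_*L$.
\end{proof}

For $0\le N\le N_0$ define
\[
\omega=\gamma m^{-8},\qquad
\cN_N=\{u\text{ admissible}:\ D\le\omega,\ |E(u)-Nc_0|\le\omega\}.
\]
By \eqref{SY}, a function in $\cN_N$ has exactly $N$ layers, that is,
$\cN_N\subset\cU_N$, and it satisfies $\alpha\le C\omega$.

\begin{lemma}\label{lem:diss}
There are $c_1,C_1>0$, independent of $\gamma$, such that
\begin{equation}\label{Ddot}
\dot D\le-c_1D+C_1m^2\alpha^2
\end{equation}
at every time at which $u\in\cN_N$.
\end{lemma}
\begin{proof}
Since $Kw=-u_t$ and $w_t=-u_t''+f'(u)u_t$,
\[
\dot D=2\ip{Kw}{w_t}=-2Q(u_t)-2\int\big(f'(u)-f'(u^h)\big)u_t^2 .
\]
Write $u_t=r+\tau^\beta$ with $r\in H_0$. By \eqref{Sv},
$\eta+\|v\|_\infty\le C\sqrt\omega$. So \eqref{coerc} and \eqref{hdot} give
\begin{equation}\label{D1}
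\dot D\le-\tfrac12\|r\|^2+C\sqrt\omega\,(\|r\|^2+m^2D)
\le-\tfrac14\|r\|^2+C\sqrt\gamma\,D .
\end{equation}
On the other hand, by \eqref{hdot}, \eqref{Sv} and \eqref{SP},
\[
D=-\ip{u_t}w\le|\beta||P|+\|r\|\|w\|
\le Cm\sqrt D(\alpha+D)+C\|r\|(\sqrt D+\sqrt m\,\alpha).
\]
As $m\sqrt D\le\sqrt\gamma$, Young's inequality yields
$D\le C(\|r\|^2+m^2\alpha^2)$. Inserting this in \eqref{D1} proves
\eqref{Ddot}.
\end{proof}

\subsection{The slow channel}
With $C_*=4C_1/c_1$, the slow channels are
\[
\Gamma_N=\{u\in\cN_N:\ D\le C_*m^2\alpha^2\}\quad(N\ge1),\qquad \Gamma_0=\cN_0 .
\]

\begin{theorem}\label{thm:channel}
Let $1\le N\le N_0$. The following statements hold on $(0,t_*)$.
\begin{enumerate}
\item[(i)] If $u(s)\in\cN_N$, the solution stays in $\cN_N$ as long as
$Y\le\omega$. At each such time $t\ge s$, either $u(t)\in\Gamma_N$, or
$t-s\le CL$ and $D(t)\le\omega e^{-c(t-s)}$. Once in $\Gamma_N$, the solution
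stays there as long as $Y\le\omega$.
\item[(ii)] In $\Gamma_N$,
\begin{equation}\label{inch}
c\alpha\le Y\le C\alpha,\qquad\|v\|_{H^1}\le Cm\eta,\qquad|\dot h|\le Cm^2\alpha,
\end{equation}
and $D\ge cm\alpha^2$ if $\ell\le c_*L$. If $u(s)\in\Gamma_N$ and
$\ell(s)\le c_*L/2$, the remaining time in $\Gamma_N$ is at most
$C/(m\alpha(s))$.
\item[(iii)] Suppose that $\|u_0-u^g\|_{H^1}\le c/m$, where
$u^g\in\mathcal M_N$ and $\alpha(g)\le c\,\omega$. Unless $t_*$ is reached first,
the solution enters $\Gamma_N$ by the time $CL$, with $|h-g|\le1$ until then,
and it stays in $\Gamma_N$ for a time at least $c/(m^2\alpha(g))$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The quantity $Y$ is nondecreasing. If $|Y|\le\omega$ and $D=\omega$, then
$\dot D\le-c_1\omega+Cm^2\omega^2<0$. This proves the first assertion. In
$\cN_N$, \eqref{hdot} gives
$|\dot\alpha|\le C\sqrt\gamma\,\alpha\le c_1\alpha/4$ almost everywhere. Hence
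$Z=D/\alpha^2$ satisfies
\[
\dot Z\le-\tfrac12c_1Z+C_1m^2 .
\]
Where $Z\ge C_*m^2$ we have $\dot Z\le-\frac14c_1Z$ and
$\dot D\le-\frac34c_1D$. Since $Z(s)\le e^{2\sqrt2L}$, the other assertions
follow.

(ii) In $\Gamma_N$ we have $D\le C\gamma\alpha$. Thus \eqref{inch} follows from
\eqref{SY}, \eqref{Sv} and \eqref{hdot}, and the lower bound on $D$ from
\eqref{Sa}. As $Y$ is nondecreasing, $\ell(t)\le\ell(s)+C\le c_*L$ for $t\ge s$.
Therefore $\dot Y=D\ge cmY^2$, which bounds the remaining time.

(iii) We have $u_0\in\cU_N$ with $|h(0)-g|\le\frac14$. By \eqref{res} and
\eqref{Eh}, $E(u_0)\le Nc_0+C\|u_0-u^g\|_{H^1}^2$. While $u\in\cU_N$ and
$|h-g|\le1$, Taylor's formula and \eqref{coerc} give
\[
E(u_0)\ge E(u)\ge Nc_0-C\alpha(g)+c\|v\|_{H^1}^2 .
\]
So $Y\le\omega/2$ and $\|v\|_\infty\le\varrho/2$, and this regime can end only
through $|h-g|=1$.

Put $G=2\omega-Y\ge\omega$. Before $\cN_N$ is reached, either
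$|Y|\le\omega<D$ or $-Y>\omega$. In both cases $D\ge cG$; in the second case use
\eqref{SY} if $D\le d_0$. Since $\dot G=-D$, this stage lasts at most
$C(1+\log(1/\omega))$, and during it
$\int\sqrt D\,dt\le C\int D\,G^{-1/2}dt\le C\sqrt{G(0)}$. By (i), the passage
from $\cN_N$ to $\Gamma_N$ takes a time at most $CL$ and adds at most
$C\sqrt\omega$ to $\int\sqrt D\,dt$. By \eqref{hdot}, $|h-g|\le\frac12$
throughout, provided $\gamma$ and the constant $c$ in the hypothesis are small.
On entering $\Gamma_N$ we have $Y\le C\alpha(g)\le\omega/2$, and afterwards
$\dot Y\le Cm^2Y^2$. This gives the lower bound on the time.
\end{proof}

\begin{remark}
The exit $Y=\omega$ corresponds to $\ell=4\sqrt2\log m+O(1)$. For the weights of
\cite{AKT} we have $m\le2$. Then the channel extends to $\ell=O(1)$, as it does
there, and the radius in (iii) is independent of $\eps$. The hypothesis of
\cite{AKT} requires a radius $o(\eps)$ in this norm.
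\end{remark}

\subsection{Equations of motion}
We correct the positions by setting
\[
\hat h_j=h_j+\ip v{z_j(h)}.
\]

\begin{theorem}\label{thm:ode}
While $u\in\Gamma_N$, $N\ge1$, we have
$|\hat h-h|+\|u-u^{\hat h}\|_{H^1}\le Cm^2\eta$ and
\begin{equation}\label{ode}
\Big|\frac{d\hat h}{dt}-A(\hat h)\Phi(\hat h)\Big|\le Cm^2\alpha^{3/2}.
\end{equation}
\end{theorem}
\begin{proof}
The first bound follows from \eqref{inch} and Lemma \ref{lem:mob}. Since
$\alpha\le Cm^{-8}$ and $\sqrt\ell\le C\alpha^{-1/8}$,
\begin{equation}\label{m3}
m^3\eta\le C\alpha^{1/2}.
\end{equation}
Now $v_t=u_t-\sum_k\tau_k\dot h_k$, and $\ip{\tau_k}{z_j}$ is the identity
matrix. By \eqref{weak} and \eqref{EL},
\begin{equation}\label{odeP}
\frac{d\hat h_j}{dt}=\ip{u_t}{z_j}+\ip v{\partial_tz_j}
=-(A(h)P)_j+O(m^2\alpha^{3/2}),
\end{equation}
because $\|v\|\|\partial_hz_j\||\dot h|\le Cm^5\eta\alpha$. In $\Gamma_N$ we have
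$D\le C\alpha^{3/2}$, so $P=-\Phi(h)+O(\alpha^{3/2})$ by \eqref{SP}. Finally
$|\partial_h(A\Phi)|\le Cm^3\alpha$, so replacing $h$ by $\hat h$ costs at most
$Cm^5\eta\alpha\le Cm^2\alpha^{3/2}$.
\end{proof}

\section{Layer dynamics through collisions}\label{sec3}

\subsection{The global flow}
From now on $\gamma$ is fixed. Define the slow phases and the set of fast times
by
\[
J_N=\{t\in(0,t_*):u(t)\in\Gamma_N\},\qquad
\cF=(0,t_*)\setminus\bigcup_{0\le N\le N_0}J_N .
\]

\begin{theorem}[Main Theorem]\label{thm:global}
For every $E_0>0$ and $\theta\in(0,\frac12]$ there are $\eps_0,C>0$ with the
following property. Let $\eps<\eps_0$, let $\delta>0$ and $\mu\ge0$ satisfy
$\delta+\mu=1$, and let $u_0\in H^1$ satisfy $E(u_0)\le E_0$.
\begin{enumerate}
\item[(i)] Each $J_N$ is an interval, possibly empty, and these intervals occur
in order of decreasing $N$. On $J_N$, $N\ge1$, the layers obey \eqref{ode}. If
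$J_0\neq\emptyset$, then $J_0$ is unbounded, and on it $u$ converges
exponentially in $H^1$ to $1$ or to $-1$.
\item[(ii)] The fast times satisfy
\[
|\cF|\le C(m^7+L)\le C\eps^{-7},\qquad\int_{\cF}\sqrt D\,dt\le C .
\]
\item[(iii)] For all $0\le s\le t<t_*$,
\[
\|u(t)-u(s)\|_*\le C\sqrt\eps+C\eps\log(1+t-s).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(i) For $N\ge1$, use Theorems \ref{thm:channel}(i) and \ref{thm:ode} and the
monotonicity of $E$. If $J_0\ne\emptyset$, then $\mu\ge\theta$ by Proposition
\ref{prop:static}, so $t_*=\infty$. In $\cN_0$ we have $\dot D\le-c_1D$ and
$\|v\|_{H^1}\le C\sqrt D$, which gives the last assertion.

(ii) Let $d=\dist(E,c_0\mathbb Z)$. We split $\cF$ into three sets.

Where $d>\omega$, the term $e^{-c_*L}$ in \eqref{Loj} can be absorbed, since
$\omega\ge cL^{-8}$. Hence $D\ge c\min(d,md^2)$, that is,
\[
1\le CD\Big(\frac1d+\frac1{md^2}\Big),\qquad
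\sqrt D\le CD\Big(\frac1{\sqrt d}+\frac1{\sqrt m\,d}\Big).
\]
We integrate in time, using that $E$ is monotone in $[0,E_0]$ and $\dot E=-D$.
This set has measure at most $C\log(1/\omega)+C/(m\omega)\le Cm^7$. The integral
of $\sqrt D$ over it is at most
\[
C+C\,\frac{\log(1/\omega)}{\sqrt m}\le C+C\,\frac{\log m}{\sqrt m}\le C .
\]

On the set where $d\le\omega<D$ we have $\int D\,dt\le C\omega$. So its measure
is at most $C$, and $\int\sqrt D\,dt\le C$.

At the remaining times $u\in\cN_N\setminus\Gamma_N$ for some $N\ge1$. By Theorem
\ref{thm:channel}(i), they have measure at most $CL$ and contribute at most $C$
to the integral.

(iii) Let $|\phi|\le1$ and $|\phi'|\le1/L$ on $(0,L)$, and put $\Delta=1+t-s$.
We must show that
\begin{equation}\label{goal}
|\ip{u(t)-u(s)}\phi|\le C\sqrt L+C\log\Delta .
\end{equation}
This is trivial if $\log\Delta\ge c_*L$, so assume the contrary. Since
$b(\phi,\phi)\le L$, \eqref{weak} gives $|\ip{u_t}\phi|\le\sqrt{LD}$. By (i) and
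(ii), the set $\cF\cup J_0$ contributes at most $C\sqrt L$. It therefore
suffices to prove \eqref{goal} for $s,t$ in a single $J_N$, $N\ge1$. There we
may replace $u$ by $u^{\hat h}$, at the cost $C\sqrt L$.

Let $p_j=\ip{\tau_j(h)}\phi$. We claim that
\begin{equation}\label{pAp}
p\cdot Ap\le Cm .
\end{equation}
Indeed, let $\chi(y)=\exp(-\min_k|y-h_k|/m)$. Then $b(\chi\phi,\chi\phi)\le Cm$,
since $\kappa\le\min(m^2,L^2)$. By \eqref{uh},
\[
|\ip{(1-\chi)\phi}{\tau_j}|\le m^{-1}\int_{\mathbb R}|y|q'(y)\,dy\le C/m .
\]
So $\chi\phi+\tau^\beta$ is a competitor in \eqref{mob} for some
$|\beta|\le C/m$, and \eqref{pAp} follows.

The function $w$ is a competitor for the vector $P$, so $P\cdot AP\le D$. We
also have $|\hat h-h|\le C\alpha^{1/2}$ by \eqref{m3}, and
$|d\hat h/dt|\le Cm^2\alpha$. Thus \eqref{odeP} and the Cauchy-Schwarz
inequality give
\begin{equation}\label{rate}
\Big|\frac d{dt}\ip{u^{\hat h}}\phi\Big|\le|p\cdot AP|+Cm^2\alpha^{3/2}
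\le C\big(\sqrt{mD}+m\alpha\big).
\end{equation}
The right side is at most $CL^2Y$. So the times at which
$Y\le(L^2\Delta)^{-1}$ contribute at most $C$. At the other times
$\alpha\ge cL^{-2}e^{-c_*L}$, so that $\ell\le c_*L$ and $D\ge cm\alpha^2$. The
right side of \eqref{rate} is then at most $CD/\alpha\le C\dot Y/Y$. As
$Y\le1$, these times contribute at most $C\log(L^2\Delta)$. This proves
\eqref{goal}.
\end{proof}

\begin{remark}
The term $\sqrt\eps$ in (iii) is optimal. Take layers at fixed positions in
$(0,1)$, and let $u_0=u^g+\sqrt\eps\,\psi(x)$, where $\psi\ge0$ is a fixed bump
supported inside a positive phase. The energy is bounded, and for small $\theta$
we have $t_*\ge e^{cL}$ by (iii). At some $t\le L^8$ we have $D\le E_0L^{-8}$,
and then $|u|\le1+CL^{-2}$ by Proposition \ref{prop:static} and \eqref{cell}.
Hence $\|u(t)-u_0\|_*\ge c\sqrt\eps$. The factor $\eps$ in front of the
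logarithm is optimal by Theorem \ref{thm:law}.

Some condition on the mean is also needed. For $\mu=0$ the constants
$1-a\sqrt\eps$ are equilibria with energy close to $a^2$, so that \eqref{Loj}
fails for them.
\end{remark}

\subsection{The limiting mobility}
For the rest of this section, $\eps\to0$ and
\[
\sqrt{\delta/\mu}\to\lambda\in[0,\infty].
\]
For $0<x_1<\dots<x_N<1$ let $l_j=x_j-x_{j-1}$, where $x_0=-x_1$ and
$x_{N+1}=2-x_N$. If $0<\lambda<\infty$, put
\[
S(l)=\frac1{\lambda\sinh(l/\lambda)},\qquad
T(l)=\frac1\lambda\tanh\frac l{2\lambda}.
\]
Put $S=1/l$, $T=0$ if $\lambda=\infty$, and $S=0$, $T=\frac12$ if $\lambda=0$.
Let $T_j=T(l_j)$ for $1\le j\le N+1$, let $S_j=S(l_j)$ for $2\le j\le N$, and
let $S_1=S_{N+1}=0$. Define the symmetric matrix $A^\lambda(x)$ by
\[
p\cdot A^\lambda(x)p=\sum_{j=2}^NS_j(p_{j-1}+p_j)^2+\sum_{j=1}^N(T_j+T_{j+1})p_j^2 .
\]

\begin{lemma}\label{lem:limit}
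There are numbers $\fm_\eps$, bounded below by a positive constant, such that
$A(x/\eps)/\fm_\eps\to A^\lambda(x)$ locally uniformly in $x$.
\end{lemma}
\begin{proof}
Let $\lambda>0$, and take $\fm_\eps=\delta L/4$. In the variable $x$,
\[
\frac{b(z,z)}{\delta L}=\int_0^1\Big(\frac\mu\delta z^2+z_x^2\Big)dx,\qquad
|\ip z{\tau_j}+2\sigma_jz(x_j)|\le C\sqrt\eps\,\|z_x\|_{L^2(0,1)} .
\]
Compare \eqref{mob} with the problem whose constraints are
$z(x_j)=-\sigma_jp_j/2$. The minimizers of both are bounded in $H^1(0,1)$. Each
becomes a competitor for the other problem after adding $O(\sqrt\eps)$ multiples
of fixed bumps at the points $x_j$. Hence $p\cdot Ap/(\delta L)$ converges to
the minimum of $\int_0^1(\lambda^{-2}z^2+z_x^2)\,dx$ under the pointwise
constraints. On an interval of length $l$ with end values $a_1,a_2$, this
minimum equals $S(l)(a_1-a_2)^2+T(l)(a_1^2+a_2^2)$. By reflection, a boundary
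interval contributes $T_1z(x_1)^2$ or $T_{N+1}z(x_N)^2$. Since the signs
$\sigma_j$ alternate, the total is $\frac14p\cdot A^\lambda p$.

Let $\lambda=0$, so that $\mu\to1$ and $m/L\to0$. By \eqref{EL},
$(A^{-1})_{jk}=\ip{K^{-1}\tau_j}{\tau_k}$. Let
\[
G_K(y)=\frac{e^{-|y|\sqrt{\mu/\kappa}}}{2\sqrt{\mu\kappa}},\qquad
\Psi=G_K*q'*q' .
\]
Here $G_K$ is the Green function of $K$ on $\mathbb R$. Unfolding the
reflections in \eqref{uh} gives
\[
(A^{-1})_{jk}=\sigma_j\sigma_k\sum_{n\sim j}\Psi(h_k-h_n).
\]
The formula
$\Psi(0)=\frac1{2\pi}\int|\widehat{q'}(\nu)|^2(\mu+\kappa\nu^2)^{-1}d\nu$ shows
that $c/m\le\Psi(0)\le C$. Since $G_K(y)\le C\sqrt\kappa/y^2$, $\int G_K=1/\mu$,
and $q'*q'$ decays exponentially, we have $\Psi(y)\le Cm/y^2$ for $|y|\ge1$. The
points $h_n$ are separated by a fixed multiple of $L$. So
$A^{-1}=\Psi(0)\big(I+O(m^2/L^2)\big)$, and we take $\fm_\eps=1/\Psi(0)$.
\end{proof}

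\begin{remark}
If $\kappa\to0$, then $\fm_\eps\to1/c_0$, and the leading part of \eqref{ode} is
the system $\dot h_j=12\sqrt2(\alpha_{j+1}-\alpha_j)$ of \cite{CP}. For
$\lambda=\infty$ it is the system of \cite{BX2}. The weights $\delta=\mu$ give
$\lambda=1$, where the dynamics differ from both.
\end{remark}

\subsection{The coarsening law}
A \emph{pattern} is a function $X:(0,1)\to\{\pm1\}$ with finitely many jumps
$x_1<\dots<x_N$. Let $l_*(X)=\min_jl_j$, with $l_*=\infty$ if $X$ is constant.
By the compactness theorem of Modica and Mortola \cite{M}, every sequence with
$\eps\to0$ and $E\le E_0$ has a subsequence converging in $L^1(0,1)$ to a
pattern.

We call a nonconstant $X$ \emph{simple} if the minimum $l_*$ is attained at a
single index $i$ and, in the case $\lambda=\infty$, one of $i-1$, $i+1$ lies in
$\{2,\dots,N\}$. The second requirement is automatic when $N\ge3$.

For a simple pattern consider the flow of
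$V(x)=A^\lambda(x)(\mathbf e_{i-1}-\mathbf e_i)$, where $\mathbf e_j$ are the
unit vectors and $\mathbf e_0=\mathbf e_{N+1}=0$. Its only nonzero components
are among
\begin{equation}\label{V}
\begin{aligned}
V_{i-2}&=S_{i-1},& V_{i-1}&=S_{i-1}+T_{i-1}+T_i,\\
V_{i+1}&=-S_{i+1},& V_i&=-(S_{i+1}+T_i+T_{i+1}),
\end{aligned}
\end{equation}
where components with index outside $\{1,\dots,N\}$ are omitted. By \eqref{V},
every $l_j$ with $j\ne i$ is nondecreasing along the flow, $l_i$ decreases at a
rate bounded below, and $V$ is smooth up to $l_i=0$. So $l_i$ vanishes in finite
time. We denote the resulting pattern by $\mathcal C_\lambda X$. It has $N-2$
jumps, or $N-1$ if $i\in\{1,N+1\}$, and $l_*(\mathcal C_\lambda X)>l_*(X)$. For
$\lambda=\infty$ the flow preserves the mean, since $\sum_j\sigma_jV_j=0$.

\begin{theorem}[Main Theorem]\label{thm:law}
Let $u^\eps$ solve \eqref{P}, with $\delta+\mu=1$ and
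$\sqrt{\delta/\mu}\to\lambda\in[0,\infty]$. Assume that $E(u_0^\eps)\le E_0$ and
that $u_0^\eps\to X_0$ in $L^1(0,1)$, where $X_0$ is a nonconstant pattern. Let
$n\ge0$, and suppose that for $0\le k<n$ the pattern $X_k$ is simple and
$X_{k+1}=\mathcal C_\lambda X_k$. Put $s_{-1}=0$ and $s_k=\sqrt2\,l_*(X_k)$.
Then, for $0\le k\le n$,
\[
u^\eps(\cdot,e^{s/\eps})\to X_k\quad\text{in }L^1(0,1),
\]
locally uniformly for $s\in(s_{k-1},s_k)$.
\end{theorem}
\begin{proof}
It suffices to show that every subsequence has a further subsequence along which
the conclusion holds. By $L^1$ compactness, it is enough to prove convergence in
$\|\cdot\|_*$. Consider data of energy at most $E_0$ converging to a pattern
$X$, which is nonconstant if $\lambda=\infty$. We prove that, along a
subsequence:
\begin{enumerate}
\item[(A)] $u^\eps(t_\eps)\to X$ whenever
$\limsup\eps\log(1+t_\eps)<\sqrt2\,l_*(X)$;
\item[(B)] if $X$ is simple, there are times $t_\eps$ such that
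$u^\eps(t_\eps)\to\mathcal C_\lambda X$ and
$\limsup\eps\log(1+t_\eps)\le\sqrt2\,l_*(X)$.
\end{enumerate}
The theorem follows by restarting the solution at the times given by (B),
because the $s_k$ are strictly increasing.

If $\lambda<\infty$, choose $\theta$ so that $\mu\ge\theta$; then $t_*=\infty$.
If $\lambda=\infty$, choose $\theta$ so that $|\bar X|\le1-2\theta$; then
$t_*\ge e^{c/\eps}$ by Theorem \ref{thm:global}(iii).

\medskip
\emph{Step 1: Removal of the layers that are invisible in the limit.}
Along a subsequence, the set of $N$ with $J_N\ne\emptyset$ is fixed. For each
such $N$ pick $t_N\in J_N$ with $t_N\le\inf J_N+1$. We may assume that
$\eps\ell(t_N)$ has a limit in $[0,\infty]$. If this limit is zero, then
$|J_N|\le e^{o(1/\eps)}$ by Theorem \ref{thm:channel}(ii). This cannot happen
for all $N$, since $|\cF|\le C\eps^{-7}$ and $t_*\ge e^{c/\eps}$.

Let $N$ be the largest index with a nonzero limit. Then
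$t_N\le e^{o(1/\eps)}$. By Theorem \ref{thm:global}(iii), $u^\eps\to X$
uniformly on $[0,t_N]$. If $N=0$, then $X$ is constant and (A) follows from
Theorem \ref{thm:global}(i). Let $N\ge1$. In $\Gamma_N$ the $L^1(0,1)$ distance
between $u^\eps$ and $s^h$ is $O(\sqrt\eps)$. At time $t_N$ the points
$\eps h_j$ stay apart from each other and from the boundary. Hence $X$ has
exactly $N$ jumps $x_j$, and $\eps h(t_N)\to x$.

\medskip
\emph{Step 2: Proof of {\rm(A)}.}
Fix a small $a>0$. While $\max_j|\eps h_j-x_j|\le a$, we have
$Y\le C\alpha<\omega$ and $t<t_*$. So the solution stays in $\Gamma_N$, and
\[
|\dot h|\le CL^2e^{-\sqrt2(l_*(X)-2a)/\eps}
\]
by \eqref{inch}. For small $\eps$ this regime lasts at least
$e^{(\sqrt2\,l_*(X)-3a)/\eps}$. Letting $a\to0$ proves (A).

\medskip
\emph{Step 3: Proof of {\rm(B)}.}
Fix a small $a>0$, and follow the trajectory of $V$ from $x$ until $l_i=a$. On a
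small compact neighborhood of this arc, $l_i$ is bounded below and is smaller
than all other lengths by a fixed amount. While $\eps\hat h$ lies in this
neighborhood, we have $Y<\omega$. Also $t<t_*$, because for $\lambda=\infty$ the
mean is constant along the arc. So the solution stays in $\Gamma_N$. Moreover
$\Phi(\hat h)=16\alpha(\hat h)(\mathbf e_{i-1}-\mathbf e_i+o(1))$, and
$m^2\alpha^{1/2}\to0$. Theorem \ref{thm:ode} and Lemma \ref{lem:limit} give
\[
\frac d{dt}(\eps\hat h)=16\,\eps\,\fm_\eps\,\alpha(\hat h)\big(V(\eps\hat h)+o(1)\big),
\]
uniformly. Introduce the time $\vartheta$ by
$d\vartheta=16\eps\fm_\eps\alpha(\hat h)\,dt$, with $\vartheta=0$ at $t_N$. By
Gronwall's lemma, $\eps\hat h$ converges uniformly in $\vartheta$ to the
trajectory of $V$, up to the end of the arc. Along the arc $l_i\le l_*(X)$, so
$\alpha\ge e^{-(\sqrt2\,l_*(X)+o(1))/\eps}$. The arc is therefore completed by
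the time $e^{(\sqrt2\,l_*(X)+o(1))/\eps}$. As $a\to0$, the pattern at its end
tends to $\mathcal C_\lambda X$ in $L^1(0,1)$. A diagonal choice of
$a=a(\eps)\to0$ proves (B).
\end{proof}

\begin{remark}
For $\lambda=0$ the shortest interval disappears and the other layers do not
move. For $\lambda=\infty$ and $3\le i\le N-1$, the layer $x_{i-2}$ moves to the
right and the layer $x_{i+1}$ moves to the left, by
\[
\frac{l_i\,l_{i+1}}{l_{i-1}+l_{i+1}}\qquad\text{and}\qquad
\frac{l_i\,l_{i-1}}{l_{i-1}+l_{i+1}}
\]
respectively. Thus the two nearest intervals of the same phase share the mass of
the collapsing one, in inverse proportion to their distances from it; compare
the formal analysis in \cite{SunW}. For $0<\lambda<\infty$ only part of this
mass is passed on. If $X_n$ is not simple, Theorem \ref{thm:global} continues to
apply, but we do not identify the limit for $s>s_n$.
\end{remark}

\section{Appendix}

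\subsection{Estimates on the states $u^h$}\label{app1}
We prove Lemma \ref{lem:uh}, except for \eqref{coerc}. The case $N=0$ is
trivial. The cells $I_j=[h_j-\ell_j/2,\,h_j+\ell_{j+1}/2]$, $1\le j\le N$, cover
$[0,L]$. Fix $j$, and put
\[
s=y-h_j,\qquad \rho=\alpha_je^{-\sqrt2s}+\alpha_{j+1}e^{\sqrt2s}.
\]
We have $(q-\sgn)(s)=-2\sgn(s)e^{-\sqrt2|s|}+O(e^{-2\sqrt2|s|})$, and this
expansion may be differentiated for $s\neq0$. Summing geometric series in
\eqref{uh}, we find on $(h_{j-1},h_{j+1})$
\begin{equation}\label{cell}
\sigma_ju^h=q(s)+r,\qquad
r=2\alpha_je^{-\sqrt2s}-2\alpha_{j+1}e^{\sqrt2s}+O(\rho^2+\alpha\rho).
\end{equation}
The corresponding expansion holds for $r'$. In particular $|r|+|r'|\le C\rho$,
and $r''=2r+O(\rho^2)$. On $I_j$ we have $\rho\le2\alpha^{1/2}$ and
$\int_{I_j}\rho^k\le C\alpha^{k/2}$ for $k=1,2,3$. Since
$-\sigma_j\tau_j\ge q'(s)$ has integral $2$ over $(0,L)$,
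\begin{equation}\label{tauL1}
\|\tau_j+\sigma_jq'(s)\mathbf 1_{I_j}\|_{L^1}
+\|\tau_j+(u^h)'\mathbf 1_{I_j}\|_{L^1}\le C\alpha^{1/2}.
\end{equation}
The estimate of the Gram matrix and the uniform bounds in Lemma \ref{lem:uh}
follow from \eqref{uh}, \eqref{cell} and \eqref{tauL1}.

\medskip
\emph{Proof of \eqref{res}.}
Since $q''=f(q)$ and $\xi(q)=0$, on $I_j$ we have
\[
\sigma_jR=(f'(q)-2)r+O(\rho^2),\qquad \xi(u^h)=f(q)r-q'r'+O(\rho^2).
\]
The functions $f'(q)-2$, $f(q)$ and $q'$ are $O(e^{-\sqrt2|s|})$. So on the
right half of $I_j$,
\[
|R|+|\xi(u^h)|\le C\big(\alpha_{j+1}+\alpha_je^{-2\sqrt2s}\big),
\]
and symmetrically on the left half. Since $\ell_k\alpha_k\le\ell\alpha$ for all
$k$, we get $\|R\|_\infty\le C\alpha$ and
$\|R\|_{L^1}+\|\xi(u^h)\|_{L^1}\le C\ell\alpha$. Hence $\|R\|\le C\eta$.

Next, with $q_k=q(\cdot-h_k)$,
\[
\cL\tau_j=-\sigma_j\sum_{k\sim j}\big(f'(u^h)-f'(q_k)\big)q_k' .
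\]
By \eqref{cell}, $|f'(u^h)-f'(q_k)|\le C\min(1,\alpha e^{\sqrt2|y-h_k|})$. So
the $k$-th term is at most $C\min(\alpha,e^{-\sqrt2|y-h_k|})$. The sum is
bounded by $C\alpha$ in $L^\infty$ and by $C\ell\alpha$ in $L^1(0,L)$, hence by
$C\eta$ in $L^2$.

\medskip
\emph{Proof of \eqref{force}.}
At the right end of $I_j$, with errors $O(\alpha)$,
\begin{equation}\label{ends}
q-1\approx r\approx-2\alpha_{j+1}^{1/2},\qquad
q'\approx-r'\approx2\sqrt2\,\alpha_{j+1}^{1/2}.
\end{equation}
Thus $\xi(u^h)=16\alpha_{j+1}+O(\alpha^{3/2})$ there. Likewise
$\xi(u^h)=16\alpha_j+O(\alpha^{3/2})$ at the left end. By \eqref{tauL1} and
$\xi(u^h)'=R\,(u^h)'$,
\[
\ip R{\tau_j}=-\int_{I_j}\xi(u^h)'+O(\alpha^{3/2})=-\Phi_j+O(\alpha^{3/2}).
\]

\medskip
\emph{Proof of \eqref{Eh}.}
We have $\int_{I_j}|f'(q)-2|r^2\le C\alpha\int_{I_j}\rho\le C\alpha^{3/2}$.
Expand the energy around $q$ and integrate by parts, using $q''=f(q)$ and
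$r''=2r+O(\rho^2)$. The energy of $u^h$ on $I_j$ is then
\[
\int_{I_j}q'^2+\big[q'r+\tfrac12rr'\big]_{\partial I_j}+O(\alpha^{3/2}).
\]
Up to $O(\alpha^{3/2})$, the tail of $\int_{\mathbb R}q'^2$ to the right of
$I_j$ is $2\sqrt2\,\alpha_{j+1}$. By \eqref{ends}, the bracket at the right end
is $-2\sqrt2\,\alpha_{j+1}$. The left end is symmetric. So the cell carries the
energy $c_0-4\sqrt2(\alpha_j+\alpha_{j+1})+O(\alpha^{3/2})$, and \eqref{Eh}
follows.\qed

\subsection{Transverse coercivity}\label{app2}
We prove \eqref{coerc}; compare \cite[Theorem 4.2]{CP}. The P\"oschl-Teller
operator $-\partial_y^2+f'(q)$ on $\mathbb R$ has spectrum
$\{0,\frac32\}\cup[2,\infty)$, and its kernel is spanned by $q'$. Choose
$\chi_0,\dots,\chi_N$ with $\sum\chi_j^2=1$ and $|\chi_j'|\le C/\ell$. For
$j\ge1$ we require that $\chi_j=1$ on $|y-h_j|\le\ell/4$ and $\chi_j=0$ on
$|y-h_j|\ge\ell/2$. For $r\in H_0$,
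\[
Q(r)=\sum_jQ(\chi_jr)-\sum_j\int\chi_j'^2r^2 .
\]
As $\ell\to\infty$, we have $f'(u^h)=2+o(1)$ on the support of $\chi_0$. For
$j\ge1$ we have $f'(u^h)=f'(q_j)+o(1)$ on the support of $\chi_j$, and by
\eqref{tauL1},
\[
\ip{\chi_jr}{q_j'}=\ip r{\chi_jq_j'+\sigma_j\tau_j}=o(1)\|r\| .
\]
Hence $Q(r)\ge(\frac32-o(1))\|r\|^2\ge\|r\|^2$. Together with
$Q(r)\ge\|r'\|^2-\|r\|^2$, this gives $Q(r)\ge\frac13\|r\|_{H^1}^2$. Finally
\[
Q(r+\tau^\beta)=Q(r)+\ip{2r+\tau^\beta}{\cL\tau^\beta},
\]
and \eqref{coerc} follows from \eqref{res} and Young's inequality.\qed

\subsection{States with small chemical potential}
The following is a qualitative version, for Neumann conditions, of a structure
result familiar from \cite{BOS,BS}.

\begin{lemma}\label{lem:compact}
For all $\varrho_1,\ell_1>0$ there is $d>0$ with the following property. Let
$L\ge1/d$, and let $u\in H^2(0,L)$ satisfy $u'(0)=u'(L)=0$, $E(u)\le E_0$ and
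$\|w\|\le d$. Then $\|u-u^g\|_\infty\le\varrho_1$ for some configuration $g$
with $0\le N\le N_0$ layers and $\ell(g)\ge\ell_1$.
\end{lemma}
\begin{proof}
Suppose not, and take counterexamples $u_n$ with $L_n\to\infty$ and
$\|w_n\|\to0$. Extend them evenly and periodically. They are uniformly bounded
and solve $u_n''=f(u_n)-w_n$. For any points $y_n$, a subsequence of
$u_n(y_n+\cdot)$ converges in $C^1_{\rm loc}$ to a bounded solution $U$ of
$U''=f(U)$ with energy at most $2E_0$. The function $\xi(U)$ is constant and
integrable, hence zero. So $U$ is $\pm1$ or a translate of $\pm q$.

Apply this with $y_n$ an arbitrary zero of $u_n$; the limit is then $\pm q$. It
follows that, for large $n$, all zeros of the extended function are simple, and
that their mutual distances tend to infinity. None of them is $0$ or $L_n$,
where $u_n'=0$. Each zero in $(0,L_n)$ carries the energy $c_0-o(1)$, so there
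are at most $N_0$ of them. Let $g_n$ be the configuration of these zeros, with
signs chosen so that $s^{g_n}=\sgn u_n$.

By assumption, $|u_n-u^{g_n}|(y_n)>\varrho_1$ at some points $y_n$. Pass to a
subsequence. If $y_n$ stays at bounded distance from the zeros, then
$u_n(y_n+\cdot)$ and $u^{g_n}(y_n+\cdot)$ converge to the same translate of
$\pm q$. If this distance tends to infinity, the limit of $u_n(y_n+\cdot)$ does
not change sign, and both sequences converge to the same constant $\pm1$. Either
case is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABF} N.~D. Alikakos, P.~W. Bates, G.~Fusco, Slow motion for the
Cahn-Hilliard equation in one space dimension, J. Differential Equations 90
(1991), 81--135.

\bibitem{AKT} D.~C. Antonopoulou, G.~Karali, K.~Tzirakis, Layer dynamics for the
one dimensional $\eps$-dependent Cahn-Hilliard / Allen-Cahn equation,
arXiv:2105.11003 (2021).

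\bibitem{BX1} P.~W. Bates, J.~Xun, Metastable patterns for the Cahn-Hilliard
equation, Part I, J. Differential Equations 111 (1994), 421--457.

\bibitem{BX2} P.~W. Bates, J.~Xun, Metastable patterns for the Cahn-Hilliard
equation, Part II. Layer dynamics and slow invariant manifold, J. Differential
Equations 117 (1995), 165--216.

\bibitem{BOS} F.~Bethuel, G.~Orlandi, D.~Smets, Slow motion for gradient systems
with equal depth multiple-well potentials, J. Differential Equations 250 (2011),
53--94.

\bibitem{BS} F.~Bethuel, D.~Smets, On the motion law of fronts for scalar
reaction-diffusion equations with equal depth multiple-well potentials, Chinese
Ann. Math. Ser. B 38 (2017), 83--148.

\bibitem{BSW} S.~Biesenbach, R.~Schubert, M.~G. Westdickenberg, Optimal
relaxation of bump-like solutions of the one-dimensional Cahn-Hilliard equation,
arXiv:2104.14004 (revised version).

\bibitem{BH} L.~Bronsard, D.~Hilhorst, On the slow dynamics for the
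Cahn-Hilliard equation in one space dimension, Proc. Roy. Soc. London Ser. A 439
(1992), 669--682.

\bibitem{CP} J.~Carr, R.~L. Pego, Metastable patterns in solutions of
$u_t=\eps^2u_{xx}-f(u)$, Comm. Pure Appl. Math. 42 (1989), 523--576.

\bibitem{C96} X.~Chen, Global asymptotic limit of solutions of the Cahn-Hilliard
equation, J. Differential Geom. 44 (1996), 262--311.

\bibitem{C04} X.~Chen, Generation, propagation, and annihilation of metastable
patterns, J. Differential Equations 206 (2004), 399--437.

\bibitem{FH} G.~Fusco, J.~K. Hale, Slow-motion manifolds, dormant instability,
and singular perturbations, J. Dynam. Differential Equations 1 (1989), 75--94.

\bibitem{G} C.~P. Grant, Slow motion in one-dimensional Cahn-Morral systems,
SIAM J. Math. Anal. 26 (1995), 21--34.

\bibitem{H} D.~Henry, Geometric Theory of Semilinear Parabolic Equations,
Lecture Notes in Math. 840, Springer, 1981.

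\bibitem{KK} G.~Karali, M.~A. Katsoulakis, The role of multiple microscopic
mechanisms in cluster interface evolution, J. Differential Equations 235 (2007),
418--438.

\bibitem{KN} G.~Karali, Y.~Nagase, On the existence of solution for a
Cahn-Hilliard/Allen-Cahn equation, Discrete Contin. Dyn. Syst. Ser. S 7 (2014),
127--137.

\bibitem{M} L.~Modica, The gradient theory of phase transitions and the minimal
interface criterion, Arch. Rational Mech. Anal. 98 (1987), 123--142.

\bibitem{OR} F.~Otto, M.~G. Reznikoff, Slow motion of gradient flows,
J. Differential Equations 237 (2007), 372--420.

\bibitem{OSW} F.~Otto, S.~Scholtes, M.~G. Westdickenberg, Optimal $L^1$-type
relaxation rates for the Cahn-Hilliard equation on the line, arXiv:1806.02519.

\bibitem{SW} S.~Scholtes, M.~G. Westdickenberg, Metastability of the
Cahn-Hilliard equation in one space dimension, J. Differential Equations 265
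(2018), 1528--1575.

\bibitem{SunW} X.~Sun, M.~J. Ward, Dynamics and coarsening of interfaces for the
viscous Cahn-Hilliard equation in one spatial dimension, Stud. Appl. Math. 105
(2000), 203--234.

\end{thebibliography}

\end{document}
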